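\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\K}{\mathsf K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Prescribed bounces: the optimal range]{Counting closed billiard trajectories by their bounces on one obstacle: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the primitive closed trajectories of length at most $t$ which bounce $n$ times on a given obstacle of an open dispersing billiard in $\R^d$. Our asymptotic formula is uniform in $n$. For a generic table it holds until $n$ comes within order $\sqrt t$ of its largest possible value, and the exponent $1/2$ is optimal.
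\end{abstract}

\maketitle

\section*{Introduction}

Let $D_0,\dots,D_r\subset\R^d$ ($d,r\geqslant2$) be disjoint compact convex obstacles whose boundaries are smooth, with positive definite second fundamental form. We impose the non-eclipse condition: no obstacle meets the convex hull of two other ones. Such a family is called a \emph{table}. Closed billiard trajectories are oriented and are taken up to a shift of time. Write $\tau(\gamma)$ for the length of $\gamma$ and $r(\gamma)$ for its number of bounces on $D_0$, and set
$$
N(n,t)=\sharp\{\gamma\text{ primitive}~:~\tau(\gamma)\leqslant t,\ r(\gamma)=n\}.
$$
Let $h$ be the topological entropy of the billiard flow of $\{D_1,\dots,D_r\}$ on its trapped set; it is positive if $r\geqslant3$ and zero if $r=2$. For $d=2$ and $r\geqslant3$, Chaubet \cite{Ch1} found $c_0>0$ such that, for each \emph{fixed} $n\geqslant1$,
\begin{equation}\label{eq:chaubet}
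N(n,t)\sim\frac{(c_0t)^n}{n!}\frac{\e^{ht}}{ht},\qquad t\to\infty.
\end{equation}

Here we let $n$ vary with $t$, and we determine how far a smooth asymptotic formula can go. Put $\ell=2\min_{j\geqslant1}\mathrm{dist}(D_0,D_j)$. Then $N(n,t)=0$ for $n>t/\ell$, and the distance to the end of the range is measured by
$$
u=t-n\ell.
$$
For $s>h$ define, summing over all closed trajectories,
$$
P(s)=\lim_{n\to\infty}\frac1n\log\sum_{r(\gamma)=n}\e^{-s(\tau(\gamma)-n\ell)}.
$$
We will see that $P$ is analytic, that $P''>0$, and that $-P'$ maps $(h,\infty)$ onto $(0,\infty)$. For $u>0$, let the \emph{saddle point} $s$ be the solution of $-nP'(s)=u$, and put
$$
\Nc(n,t)=\frac{n^{n-1}\e^{-n}}{n!}\,\frac{\e^{nP(s)+su}}{s\sqrt{P''(s)}}.
$$

An obstacle is \emph{nearest} if its distance to $D_0$ is $\ell/2$; it is then joined to $D_0$ by a closed trajectory of length $\ell$. An \emph{excursion} is a non-periodic trajectory which converges to one of these shortest trajectories in the past, and to one of them in the future. Cut it at its bounces on $D_0$, subtract $\ell$ from the length of each piece, and add up: this is its \emph{excess}. The two smallest values of the excess satisfy $0<e_1<e_2<2e_1$ (Lemma \ref{lem:e1}). Let $\K$ be the symmetric matrix, indexed by the nearest obstacles, which counts the excursions of excess $e_1$ with given ends. Let $\kappa\geqslant1$ be its largest eigenvalue. We call the table \emph{simple} if $\kappa$ is a simple eigenvalue. This is automatic if there is only one nearest obstacle, which is an open and dense condition.

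\begin{theo}\label{thm:main}
\begin{enumerate}
\item[(a)] For every table there is $\delta>0$ such that
\begin{equation}\label{eq:main}
N(n,t)\sim\Nc(n,t),\qquad t\to\infty,
\end{equation}
uniformly over all $n\geqslant1$ with $t-n\ell\geqslant t^{1-\delta}$.
\item[(b)] If the table is simple and $\omega(t)\to\infty$, then \eqref{eq:main} holds uniformly over all $n\geqslant1$ with $t-n\ell\geqslant\omega(t)\sqrt t$.
\item[(c)] If the table is simple, there is $C$ such that $t^{-C}\leqslant N(n,t)/\Nc(n,t)\leqslant t^C$ whenever $n\geqslant1$ and $t-n\ell\geqslant C$.
\end{enumerate}
\end{theo}

In particular \eqref{eq:chaubet} holds in every dimension, and for all $n=o(\sqrt t)$:

\begin{corr}\label{cor}
If $r\geqslant3$, there are $c_0>0$ and $\alpha\in\R$ such that, for $1\leqslant n=o(t^{2/3})$,
$$
N(n,t)\sim\frac{(c_0t)^n}{n!}\frac{\e^{ht}}{ht}\,\e^{\alpha n^2/t}.
$$
\end{corr}

At the other end of the range, $N(n,\cdot)$ is a staircase. There is a counterpart of \eqref{eq:chaubet} in which the roles of length and bounces are exchanged.

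\begin{theo}\label{thm:stair}
For any table, fix $0<y<e_2-e_1$ and $0<\beta<(e_2-e_1)/(e_2+y)$. Then, uniformly over the integers $1\leqslant k\leqslant n^\beta$,
$$
N(n,n\ell+ke_1+y)=\frac{n^{k-1}}{k!}\bigl(\tr\K^k+o(\kappa^k)\bigr),\qquad n\to\infty.
$$
\end{theo}

Let $\beta_*$ be the infimum of the $\beta>0$ such that \eqref{eq:main} holds uniformly for $t-n\ell\geqslant t^\beta$. By Theorem \ref{thm:main}, $\beta_*<1$ for all tables and $\beta_*\leqslant1/2$ for simple ones. Neither bound can be improved, so the hypothesis in part (b) cannot be removed.

\begin{theo}\label{thm:sharp}
\begin{enumerate}
\item[(a)] A simple table has $\beta_*\geqslant1-e_1/e_2$. Equality holds if there is only one nearest obstacle and $e_2/e_1$ is irrational and not a Liouville number.
\item[(b)] For all $d,r\geqslant2$, the supremum of $\beta_*$ over the tables with one nearest obstacle is $1/2$.
\item[(c)] For all $d\geqslant2$, the supremum of $\beta_*$ over the tables with five obstacles is $1$.
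\end{enumerate}
\end{theo}

We do not know whether the factor $\omega(t)$ is needed. For pairs $(n,t)$ lying between the ranges of Theorem \ref{thm:stair} and of \eqref{eq:main}, we only obtain Theorem \ref{thm:main}(c).

The origin of $\sqrt t$ is the following. If $u\ll n$, a typical trajectory follows a shortest one, except for about $u/e_1$ isolated excursions of excess $e_1$. This pushes the lengths towards an arithmetic progression. However, an excursion followed closely by its time reversal has excess slightly below $2e_1$, and these defects occur at every scale (Lemma \ref{lem:double}). There are about $u^2/n$ such pairs, and we show that they smooth out the count as soon as $u^2/n\to\infty$.

\subsection*{Related works}
The closest results are \cite{Ch1} and its model \cite{Ch2} for closed geodesics. Both use microlocal methods and keep $n$ fixed. When $n/t$ stays in a compact subset of $(0,1/\ell)$, formula \eqref{eq:main} is a local limit theorem of the kind proved by Lalley \cite{La} and Babillot--Ledrappier \cite{BL}; see Cantrell \cite{Ca} for a recent analogue on translation surfaces. The new content of Theorem \ref{thm:main} is the uniformity at both ends of this interval. Anantharaman \cite{An} counted closed geodesics whose homology is nearly extremal for their length, and Theorem \ref{thm:stair} is in the same spirit. The exponential rate at which a pressure such as $P$ converges as $s\to\infty$ is studied by Leplaideur--Mengue \cite{LM}. In the plane, length defects like those of Lemma \ref{lem:double} were computed precisely by B\'alint--De Simoi--Kaloshin--Leguil \cite{BDKL}, following Stoyanov \cite{St}. Keeping an implicit saddle point in the main term is an idea from number theory, see Hildebrand--Tenenbaum \cite{HT}. In \S\ref{sec:operator} we adapt a telescoping argument of Ruelle \cite{Ru} and a cancellation argument of Dolgopyat \cite{Do}.

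\subsection*{Organization of the paper}
The coding and the geometry of excursions are in \S\ref{sec:prelim}. In \S\ref{sec:operator} we estimate the Laplace transform of the count, and in \S\ref{sec:tauber} we invert it. Trajectories of small excess are treated in \S\ref{sec:small}. The theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

The constants $C,c>0$ may change from line to line. They depend only on the table and on the parameters that have been fixed. The constant $\theta\in(0,1)$ below is increased finitely many times without mention.

\subsection{Coding}\label{sub:coding}
We use the following classical facts \cite{Ik,Mo,PS,St}. Every bi-infinite sequence of letters in $\{0,\dots,r\}$ with no two consecutive letters equal is the itinerary of a unique trajectory, and its reflections are transversal. If two itineraries agree at the indices $0,\dots,k$, the reflection points satisfy
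\begin{equation}\label{eq:close}
|p_i-p_i'|\leqslant C(\theta^i+\theta^{k-i}),\qquad0\leqslant i\leqslant k.
\end{equation}
With three obstacles or more, the flow on the trapped set is weak mixing.

A \emph{block} is an admissible word $0j_1\cdots j_k$ with $k\geqslant1$ and all $j_i\neq0$. Let $\Ac$ be the set of blocks. Any succession of blocks is admissible; we write $|v|$ for the number of blocks in a word $v$, and $\mathsf S$ for the shift. For $x\in\Ac^\Z$, let $f(x)+\ell$ be the length of the corresponding trajectory from the bounce on $D_0$ which opens $x_0$ to the one which opens $x_1$. Then $f\geqslant0$, and \eqref{eq:close} gives
\begin{equation}\label{eq:holder}
|f(x)-f(x')|\leqslant C\theta^k\quad\text{if }x_i=x_i'\text{ for }|i|\leqslant k\quad(k\geqslant0).
\end{equation}
A word $x\in\Ac^n$ codes a closed trajectory with $n$ bounces on $D_0$, one of which is marked. Its \emph{excess} is $E(x)=\sum_{0\leqslant i<n}f(\mathsf S^ix^\infty)$, that is, its length minus $n\ell$. Put
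$$
\mu_n=\sum_{x\in\Ac^n}\delta_{E(x)},\qquad Z_n(z)=\int\e^{-zE}\dd\mu_n(E).
$$
The sum of $\e^{-hE(x)}$ over the blocks with $k$ letters lies between two positive constants. This is the Gibbs property of the subshift on $\{1,\dots,r\}$, and it is obvious if $r=2$. Such blocks have $E(x)\asymp k$ for large $k$. Hence $Z_1(s)<\infty$ for $s>h$, and $Z_1(s)\asymp(s-h)^{-1}$ as $s\downarrow h$.

By \eqref{eq:holder} we have $|E(xx')-E(x)-E(x')|\leqslant C$. So the limit $P(s)$ exists and is convex, and
\begin{equation}\label{eq:ZP}
\e^{-Cs}\leqslant Z_n(s)\e^{-nP(s)}\leqslant\e^{Cs},\qquad s>h.
\end{equation}
Also $P\geqslant0$, as some words have excess $0$. The number of primitive words in $\Ac^n$ with $E\leqslant u$ is $nN(n,t)$. Writing $H=nP(s)+su$, we get
\begin{equation}\label{eq:prim}
0\leqslant\mu_n([0,u])-nN(n,t)\leqslant\sum_{p\mid n,\ p\geqslant2}\mu_{n/p}([0,u/p])\leqslant n\,\e^{Cs}\e^{H/2}.
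\end{equation}

\subsection{Excursions}
Let $\Gc$ be the set of \emph{short} blocks, namely the blocks $0j$ with $D_j$ nearest. An excursion from $a\in\Gc$ to $a'\in\Gc$ has itinerary $a^\infty va'^\infty$, for a unique word $v$ which does not begin with $a$ or end with $a'$. This word may be empty if $a\neq a'$. We denote the excursion by $v$, its ends being understood. Its excess $E(v)$ is the sum of $f$ along the orbit of $a^\infty va'^\infty$. The time reversal $\bar v$ goes from $a'$ to $a$ and has the same excess. If $v$ ends at $a'$ and $v'$ starts from $a'$, then by \eqref{eq:holder}
\begin{equation}\label{eq:add}
|E(va'^gv')-E(v)-E(v')|\leqslant C\theta^g,\qquad g\geqslant1.
\end{equation}
For a cyclic word or the itinerary of an excursion, let $\nu(x)$ be the number of $i$ with $x_i\neq x_{i+1}$, plus the total number of letters in the blocks which are not short.

\begin{lemm}\label{lem:nu}
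We have $E\geqslant c\nu$. Moreover $P(s)\leqslant C\e^{-cs}$ for large $s$.
\end{lemm}

\begin{proof}
If $x_0\notin\Gc$ has $k$ letters, then $f(x)\geqslant ck$ because the obstacles are disjoint. Two distinct shortest trajectories touch $D_0$ at distinct points, for otherwise they would coincide. So if $x_0\neq x_1$ are both short, the bounce between them is far from one of these two points, and $f(x)+f(\mathsf Sx)\geqslant c$. This proves the first claim. Summing $\e^{-cs\nu(x)}$ one block at a time gives $Z_n(s)\leqslant C(1+C\e^{-cs})^n$ for large $s$.
\end{proof}

\begin{lemm}\label{lem:double}
Fix an excursion $v$ ending at $a'$, and set $\Delta_g=2E(v)-E(va'^g\bar v)$ for $g\geqslant1$. Then $0<\Delta_g\leqslant C\theta^g$ and $\Delta_{g+1}\geqslant c\Delta_g$. Consequently, for each real $b\neq0$ there is $g\leqslant C\log(2+|b|)$ with
\begin{equation}\label{eq:scale}
c\min(|b|,1)\leqslant|b|\Delta_g\leqslant1.
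\end{equation}
\end{lemm}

\begin{proof}
Let $(p_i)$ and $(p_i')$ be the reflection points of $v$ and of $va'^g\bar v$, where the index $0$ is the bounce on $D_0$ which follows the word $v$. Let $\omega_i,\omega_i'$ be the unit directions of the segments leaving $p_i,p_i'$, and let $\mathbf n$ be the outward unit normal. The second itinerary is symmetric about the index $g$. By uniqueness so is the trajectory, whence $\omega'_{g-1}=-\mathbf n(p_g')$ and $\Delta_g/2=T_g+T_g'$, where
$$
T_g=\sum_{i\geqslant g}\bigl(|p_{i+1}-p_i|-\ell/2\bigr),\qquad T_g'=\sum_{i<g}\bigl(|p_{i+1}-p_i|-|p'_{i+1}-p'_i|\bigr).
$$
We have $|p'_{i+1}-p'_i|\geqslant\langle\omega_i,p'_{i+1}-p'_i\rangle$. Moreover $\omega_i-\omega_{i-1}$ is a positive multiple of $\mathbf n(p_i)$, and $\langle\mathbf n(p_i),p_i'-p_i\rangle\leqslant0$ by convexity. Summation by parts gives
\begin{equation}\label{eq:convex}
T_g'\leqslant\langle-\omega_{g-1},p_g'-p_g\rangle.
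\end{equation}
Exchanging the two trajectories gives $T_g'\geqslant\langle-\mathbf n(p_g'),p_g-p_g'\rangle\geqslant0$. Since $\langle\mathbf n(p_g),p_g'-p_g\rangle\leqslant-c|p_g'-p_g|^2$, we also deduce from \eqref{eq:convex} that $T_g'\leqslant C|\omega_{g-1}+\mathbf n(p_g)|^2$.

Let $(q_i)$ be the reflection points of $a'^\infty$, and put $\rho_i=|p_i-q_i|+|p_{i+1}-q_{i+1}|$ for $i\geqslant0$. These numbers are nonzero, and they decay exponentially. The billiard map is a local diffeomorphism near the periodic orbit, so $\rho_{i+1}\asymp\rho_i$. The shortest segment is a nondegenerate minimum of the distance between the two boundaries, so $|p_{i+1}-p_i|-\ell/2\asymp\rho_i^2$. Finally $|\omega_{g-1}+\mathbf n(p_g)|\leqslant C\rho_{g-1}$, so that $0\leqslant T_g'\leqslant CT_g$. Thus $\Delta_g\asymp\sum_{i\geqslant g}\rho_i^2$, which proves the first assertions. For \eqref{eq:scale}, take the least $g$ with $|b|\Delta_g\leqslant1$.
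\end{proof}

\begin{lemm}\label{lem:e1}
Let $e_1$ be the infimum of the excess over all excursions. Then $e_1>0$, and for $e<2e_1$ only finitely many excursions have excess at most $e$. The value $e_1$ is attained, and the next value $e_2$ is less than $2e_1$.
\end{lemm}

\begin{proof}
By Lemma \ref{lem:nu}, $e_1\geqslant c$ and $\nu$ is bounded on $\{E\leqslant e\}$. A maximal run $a^g$ of short blocks inside $v$ splits $v$ into two excursions. By \eqref{eq:add} this forces $e\geqslant2e_1-C\theta^g$, so $g$ is bounded too. Finiteness follows. Lemma \ref{lem:double}, applied to an excursion of excess $e_1$, yields values in $(e_1,2e_1)$.
\end{proof}

\section{The return operator}\label{sec:operator}

In this section we estimate $Z_n(z)$, first for $\Re z$ close to $h$, and then away from $h$ with explicit dependence on $\Re z$.

\subsection{Near the pole}

\begin{prop}\label{prop:pole}
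For $\eta>0$ small enough there is a holomorphic function $G$ on $\{|z-h|\leqslant2\eta\}$, real on the real axis, such that $P(s)=G(s)-\log(s-h)$ for $h<s\leqslant h+\eta$. The difference
$$
Z_n(z)-\e^{nG(z)}(z-h)^{-n}
$$
extends holomorphically to this disc, where it is bounded by $C^n$. If $r\geqslant3$, then $Z_n$ extends holomorphically across $\{\Re z=h\}\setminus\{h\}$, and for every $L$ we have $|Z_n(z)|\leqslant C_L^n$ when $h\leqslant\Re z\leqslant h+\eta$ and $\eta\leqslant|\Im z|\leqslant L$.
\end{prop}

\begin{proof}
For a cyclically admissible word $\xi$ in the letters $0,\dots,r$, let $r(\xi)$ be its number of zeros, and let $E(\xi)$ be the length of its trajectory minus $r(\xi)\ell$. Define entire functions $\Dc_k$ by
$$
\exp\Bigl(-\sum_{k\geqslant1}\frac{y^k}k\sum_{\xi\text{ with }k\text{ letters}}w^{r(\xi)}\e^{-zE(\xi)}\Bigr)=\sum_{k\geqslant0}\Dc_k(z,w)y^k.
$$
For $w\neq0$ this is the inverse zeta function of a H\"older weight on a mixing subshift of finite type. By Haydn's theorem \cite{Ha}, \cite[Chapter 10]{PP}, it is holomorphic for $|y|<(\vartheta\e^p)^{-1}$. Here $p$ is the pressure of the modulus of the weight, and $\vartheta<1$ depends only on the H\"older exponent.

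Cutting $\xi$ at its zeros and using the Gibbs bound of \S\ref{sub:coding}, we find $p\leqslant C|\Re z-h|+C|w|$ when the right side is small. So $\limsup|\Dc_k|^{1/k}\leqslant\vartheta'<1$ for $\Re z$ near $h$ and small $w\neq0$. By Hartogs' lemma on subharmonic functions this bound is locally uniform, and by the maximum principle it extends to $w=0$. Thus $\Dc=\sum_k\Dc_k$ is holomorphic for $\Re z$ near $h$ and $w$ near $0$. For $\Re z>h$ and $w$ small,
\begin{equation}\label{eq:det}
-\partial_w\Dc/\Dc=\sum_{n\geqslant1}Z_n(z)w^{n-1},
\end{equation}
and $1/\Dc(z,0)$ is the Ruelle zeta function of $\{D_1,\dots,D_r\}$. Hence $\Dc(\cdot,0)$ has a simple zero at $h$. If $r\geqslant3$, weak mixing implies that it has no other zero with $\Re z\geqslant h$ \cite[Chapter 6]{PP}. If $r=2$, it equals $1-\e^{-2z\,\mathrm{dist}(D_1,D_2)}$.

Since $Z_1(s)\asymp(s-h)^{-1}$, equation \eqref{eq:det} shows that $\partial_w\Dc(h,0)\neq0$. Near $(h,0)$ we can therefore write $\Dc$ as $W(z)-w$ times a nonvanishing function. Here $W(h)=0$, and $1/W'(h)>0$ is the residue of $Z_1$. Cauchy's inequalities in \eqref{eq:det} give $Z_n=W^{-n}+O(C^n)$. We set $\e^G=(z-h)/W$. The last assertion follows from Cauchy's inequalities near the points where $\Dc(z,0)\neq0$.
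\end{proof}

\subsection{Away from the pole}

\begin{prop}\label{prop:away}
Fix $s_0>h$ and $L\geqslant1$. There are $C_0,C$ such that the following holds for all $s\geqslant s_0$.
\begin{enumerate}
\item[(i)] We have $\e^{-Cs}\leqslant P''(s)\leqslant\e^{Cs}$. The function $P$ extends holomorphically to the disc $|z-s|\leqslant\e^{-C_0s}$, where $|P'''|\leqslant\min(\e^{Cs},\e^{C_0s}P''(s))$.
\item[(ii)] For $n\geqslant1$ and real $|b|\leqslant L\e^s$,
$$
\bigl|Z_n(s+ib)-\mathbf 1_{|b|\leqslant\e^{-C_0s}}\,\e^{nP(s+ib)}\bigr|\leqslant\exp\bigl(Cs+nP(s)-n\e^{-Cs}\bigr).
$$
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:holder} and Sinai's construction \cite[Proposition 1.2]{PP}, $f$ is cohomologous, through a bounded H\"older function, to a function on $\Ac^{\mathbb N}$. Let $S_k$ be the Birkhoff sums of the latter. Put $\dd(x,x')=\theta^j$ if $x$ and $x'$ have exactly $j$ initial blocks in common. For $v\in\Ac^k$,
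$$
S_k(v^\infty)=E(v),\qquad|S_k(vx)-S_k(vx')|\leqslant C\dd(x,x').
$$
The \emph{return operator} $R_z\phi(x)=\sum_{v\in\Ac}\e^{-zS_1(vx)}\phi(vx)$ acts on bounded Lipschitz functions, with the norm $\|\phi\|_\infty+|\phi|_\theta$, where $|\phi|_\theta$ is the Lipschitz constant. It is holomorphic for $\Re z>h$.

The Ruelle--Perron--Frobenius theorem for the countable full shift \cite[Chapter 2]{MU} gives $\psi>0$ with $R_s\psi=\e^{P(s)}\psi$. This function is a limit of averages of the $\e^{-kP(s)}R_s^k1$, so $\|\log\psi\|\leqslant Cs$. For $z=s+ib$ put $\widehat R_z=\e^{-P(s)}\psi^{-1}R_z\psi$. Then
$$
\widehat R_z^k\phi(x)=\sum_{v\in\Ac^k}p(v|x)\e^{-ibS_k(vx)}\phi(vx),\qquad p(v|x)=\e^{-sS_k(vx)-kP(s)}\frac{\psi(vx)}{\psi(x)}.
$$
Each $p(\cdot|x)$ is a probability vector, and $|\log p(v|\cdot)|_\theta\leqslant Cs$. In particular
\begin{equation}\label{eq:LY}
|\widehat R_z^k\phi|_\theta\leqslant\theta^k|\phi|_\theta+C(s+|b|)\|\phi\|_\infty.
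\end{equation}

\emph{Step 1: the spectral gap.} The vectors $p(\cdot|x)$ and $p(\cdot|x')$ are at total variation distance at most $\min(1-\e^{-Cs},Cs\,\dd(x,x'))$. Hence
$$
\osc\widehat R_s^k\phi\leqslant(1-\e^{-Cs})\osc\phi+\theta^k|\phi|_\theta,\qquad|\widehat R_s^k\phi|_\theta\leqslant Cs\osc\phi+\theta^k|\phi|_\theta.
$$
For some $k=O(s)$, the seminorm $\osc\phi+(2Cs)^{-1}\e^{-Cs}|\phi|_\theta$ is thus contracted by the factor $1-\e^{-Cs}/2$. So the resolvent of $\widehat R_s$ is bounded by $\e^{Cs}$ on two disjoint circles, centred at $1$ and at $0$, which separate the simple eigenvalue $1$ from the rest of the spectrum. Their radii are $\e^{-Cs}$ and $1-\e^{-Cs}$, for suitable values of $C$.

Near $s$ we have $\|R_z-R_s\|\leqslant\e^{Cs}|z-s|$. Perturbation theory gives $C_1$ such that, for $|z-s|\leqslant\e^{-C_1s}$,
\begin{equation}\label{eq:dec}
R_z^j=\e^{jP(z)}\Pi+Q^j,\qquad\|\Pi\|\leqslant\e^{Cs},\qquad\|Q^j\|\leqslant\e^{Cs}\e^{jP(s)}(1-\e^{-Cs})^j.
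\end{equation}
Here $\Pi$ is a spectral projector of rank one, $Q^j$ stands for $R_z^j(1-\Pi)$, and $P(z)$ is holomorphic with $|P(z)-P(s)|\leqslant1$. Cauchy's inequalities bound $P''$ and $P'''$ by $\e^{Cs}$ on a disc of half the radius.

\emph{Step 2: cancellation.} Fix $B>0$. We claim that for all large enough $A$, with $k=\lceil As\rceil$ and $0<|b|\leqslant L\e^s$,
\begin{equation}\label{eq:cancel}
\|\phi\|_\infty\leqslant1,\quad|\phi|_\theta\leqslant\e^{Bs}\min(|b|,1)\quad\Longrightarrow\quad\|\widehat R_z^k\phi\|_\infty\leqslant1-\e^{-Cs}\min(b^2,1),
\end{equation}
where $C$ may depend on $A$. Fix $a\in\Gc$ and an excursion $v$ from $a$ to $a$. Choose $g=O(s)$ as in \eqref{eq:scale}. Let $w_0=a^k$. Let $w_1,w_2\in\Ac^k$ be obtained from $v$ and $va^g\bar v$ by adding at least $k/3$ blocks $a$ on each side. Put $E_0=0$, $E_1=E(v)$ and $E_2=2E(v)-\Delta_g$. By \eqref{eq:holder},
$$
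S_k(w_ix)=S_k(w_0x)+E_i+O(\theta^{k/3}).
$$
These sums are bounded and $kP(s)=O(s)$, so $p(w_i|x)\geqslant\e^{-Cs}$.

Let $\zeta_i=\e^{-ibS_k(w_ix)}\phi(w_ix)$. For any given $\varepsilon>0$ and $A$ large, we have
$$
|\zeta_i-\zeta_0\e^{-ibE_i}|\leqslant\varepsilon\min(|b|,1).
$$
If $|\zeta_0|\leqslant1/2$, the claim follows at once. Otherwise we use
$$
c\min(|b|,1)\leqslant|\e^{ib\Delta_g}-1|\leqslant|\e^{-ibE_2}-1|+2|\e^{-ibE_1}-1|
$$
to find $i$ with $|\zeta_i-\zeta_0|\geqslant c\min(|b|,1)$. Since $|\zeta_i+\zeta_0|\leqslant2-|\zeta_i-\zeta_0|^2/4$, this proves \eqref{eq:cancel}.

For small $b$, the leading eigenfunction of $\widehat R_z$ is $1+O(\e^{Cs}|b|)$ in norm. Applying \eqref{eq:cancel} to it and letting $b\to0$, we get $P''(s)\geqslant\e^{-Cs}$. We now choose $C_0$ so large that (i) holds and $\e^{-C_0s}\leqslant\e^{-C_1s}/2$.

Next let $\e^{-C_0s}<|b|\leqslant L\e^s$. By \eqref{eq:LY} and by \eqref{eq:cancel} with a large $B$, the operator $\widehat R_z^k$ contracts the norm $\max(\|\phi\|_\infty,|\phi|_\theta/(4C(s+|b|)))$ by a factor $1-\e^{-C's}$. So \eqref{eq:dec} holds for these $z$ with $\Pi=0$.

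\emph{Step 3: the trace.} Fix $x_*\in\Ac^{\mathbb N}$, and let $\chi_v$ be the indicator function of the cylinder of $v$. For $v\in\Ac^j$ we have $R_z^j\chi_v=\e^{-zS_j(v\,\cdot)}$. By \eqref{eq:ZP},
$$
\sum_{v\in\Ac^j}\|R_z^j\chi_v\|\leqslant\e^{Cs}\e^{jP(s)}.
$$
For an operator $M$ put $T_j(M)=\sum_{v\in\Ac^j}(M\chi_v)(vx_*)$. First,
$$
T_n(R_z^n)=\sum_{v\in\Ac^n}\e^{-zS_n(vvx_*)}=Z_n(z)+O(\e^{Cs}\theta^n\e^{nP(s)}).
$$
Second, let $v'$ be $v$ without its last block. For $1\leqslant j\leqslant n$,
$$
T_j(Q^n)-T_{j-1}(Q^n)=\sum_{v\in\Ac^j}\bigl[(Q^{n-j}R_z^j\chi_v)(vx_*)-(Q^{n-j}R_z^j\chi_v)(v'x_*)\bigr].
$$
This is at most $\theta^{j-1}\|Q^{n-j}\|\e^{Cs}\e^{jP(s)}$ in modulus. As $T_0(Q^n)=Q^n1(x_*)$, the number $T_n(Q^n)$ obeys the bound in (ii).

Third, if $\Pi\neq0$, write $\Pi=\psi_z\otimes\Lambda$ with $\Lambda(\psi_z)=1$. From $\Lambda R_z^n=\e^{nP(z)}\Lambda$ we obtain
$$
\e^{nP(z)}\bigl(1-T_n(\Pi)\bigr)=\sum_{v\in\Ac^n}\Lambda\Bigl((R_z^n\chi_v)\bigl(\psi_z(v\,\cdot)-\psi_z(vx_*)\bigr)\Bigr)=O(\e^{Cs}\theta^n\e^{nP(s)}).
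$$
The three estimates together give (ii).
\end{proof}

Thus $P$ is analytic and $P''>0$. By Proposition \ref{prop:pole}, $-P'(s)\to\infty$ as $s\downarrow h$. Convexity, Lemma \ref{lem:nu} and Proposition \ref{prop:away}(i) give
\begin{equation}\label{eq:Pprime}
\e^{-Cs}\leqslant-P'(s)\leqslant C\e^{-cs},\qquad s\geqslant s_0.
\end{equation}
In particular the saddle point is well defined.

\section{A Tauberian argument}\label{sec:tauber}

A uniform asymptotic formula is one that holds along every admissible sequence $(n,t)$. We therefore argue along sequences, whose index is omitted, and pass to subsequences freely.

\subsection{Inverting the Laplace transform}

\begin{lemm}\label{lem:tauber}
Consider a sequence of positive measures $\mu$ on $[0,\infty)$ with Laplace transforms $Z$, and of positive numbers $s,u,\sigma,M$ with $Z(s)<\infty$ and $s\sigma\to\infty$. Put $\Phi(y)=M^{-1}Z(s+iy/\sigma)\e^{iyu/\sigma}$. Assume that for each fixed $L$,
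\begin{equation}\label{eq:hyp}
\int_{|y|\leqslant Ls\sigma}|\Phi(y)-\e^{-y^2/2}|\,\dd y\to0.
\end{equation}
Then $\mu([0,u'])\sim M\e^{su}/(s\sigma\sqrt{2\pi})$ whenever $s(u'-u)\to0$.
\end{lemm}

\begin{proof}
If $F$ is integrable and $\widehat F$ has compact support, Fourier inversion and \eqref{eq:hyp} give
$$
\int F(s(u'-E))\e^{-sE}\dd\mu(E)=\frac M{2\pi s\sigma}\int\widehat F\Bigl(\frac y{s\sigma}\Bigr)\e^{iy(u'-u)/\sigma}\Phi(y)\,\dd y=\frac{M(\int F+o(1))}{s\sigma\sqrt{2\pi}}.
$$
For $F(x)=\e^{-x}\mathbf 1_{x\geqslant0}$ the left side equals $\e^{-su'}\mu([0,u'])$. This function lies between two functions of the above kind whose integrals are arbitrarily close to $1$, by \cite{GV}.
\end{proof}

We will take for $s$ the saddle point, with $\sigma^2=nP''(s)$ and $M=\e^{nP(s)}$. If $n\to\infty$, Stirling's formula shows that the main term in Lemma \ref{lem:tauber} is equivalent to $n\Nc(n,t)$.

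\subsection{The main range}

\begin{prop}\label{prop:bulk}
There is $\delta_0>0$ such that \eqref{eq:main} holds along any sequence with $t\to\infty$ and $s\leqslant\delta_0\log t$.
\end{prop}

\begin{proof}
If $s$ stays away from $h$, then $n\asymp t$ by \eqref{eq:Pprime}. So it is enough to treat three cases.

\emph{Case 1: $n$ is constant.} Then $s-h\sim n/u$ and $P''(s)\sim(u/n)^2$. Put $c_1=\e^{G(h)}$. The Laplace transform of the nondecreasing function $\mu_n([0,\cdot])$ is $Z_n(z)/z$. If $r\geqslant3$, its only singularity on $\{\Re z=h\}$ is a pole of order $n$ at $h$, and Delange's theorem \cite[Th\'eor\`eme III]{De} gives
$$
\mu_n([0,u])\sim\frac{c_1^nu^{n-1}\e^{hu}}{h\,(n-1)!}.
$$
If $r=2$, we have $Z_n(s)\sim(c_1/s)^n$ as $s\downarrow0$, and Karamata's theorem gives $\mu_n([0,u])\sim(c_1u)^n/n!$. In both cases the right side is equivalent to $n\Nc(n,t)$. These formulas also show that the sum in \eqref{eq:prim} is negligible.

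\emph{Case 2: $n\to\infty$ and $\varepsilon=s-h\to0$.} Here $\sigma\sim\sqrt n/\varepsilon$, so $s\sigma\to\infty$. Write $b=y/\sigma$. For $|b|\leqslant\eta$, the main term in Proposition \ref{prop:pole} contributes to $\Phi$ the quantity
\begin{equation}\label{eq:gauss}
\exp\bigl(n(P(s+ib)-P(s)-ibP'(s))\bigr).
\end{equation}
It tends to $\e^{-y^2/2}$ for fixed $y$, because $P'''=O(\varepsilon^{-3})$. As $G$ is real on the real axis, $\Re G(s+ib)-G(s)=O(b^2)$. So, if $\eta$ is small, the modulus of \eqref{eq:gauss} is at most
$$
(1+b^2/\varepsilon^2)^{-n/2}\e^{Cnb^2}\leqslant(1+b^2/\varepsilon^2)^{-n/4}\leqslant(1+y^2/8)^{-1}.
$$
The remaining terms contribute $O(s\sigma(C_L\varepsilon)^n)=o(1)$ to \eqref{eq:hyp}; note that for $r=2$ we eventually have $Ls\leqslant\eta$. Dominated convergence yields \eqref{eq:hyp}. Finally $H\geqslant n(\log(1/\varepsilon)-C)$, so the error in \eqref{eq:prim} is negligible.

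\emph{Case 3: $n\asymp t$ and $s\geqslant s_0>h$.} If $s$ is bounded, we use Proposition \ref{prop:away} with the value of $L$ required in \eqref{eq:hyp}. If $s\to\infty$, we use it with $s_0=h+1$ and $L=1$, and these constants determine $\delta_0$. In both situations we may assume that $\e^{Cs}$ and $\e^{C_0s}$ are at most $n^{1/20}$.

For $|b|\leqslant\e^{-C_0s}$, part (i) bounds \eqref{eq:gauss} by $\e^{-y^2/3}$, and shows that its exponent is
$$
-y^2/2+O(|y|^3n^{-1/2}\e^{5Cs/2}).
$$
Moreover $\sigma\e^{-C_0s}\to\infty$. By part (ii), the other terms of $\Phi$ are $O(\e^{-\sqrt n})$. This proves \eqref{eq:hyp}. By \eqref{eq:Pprime} we have $H\geqslant su\geqslant c\sqrt n$ for $\delta_0$ small, so the error in \eqref{eq:prim} is again negligible.
\end{proof}

\section{Trajectories of small excess}\label{sec:small}

In this section $n\to\infty$, $m=\lceil\log^2n\rceil$, and $s$ is any parameter with $s\asymp\log n$. We put
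$$
U=n\e^{-se_1},\qquad V=n\e^{-2se_1}.
$$
A quantity is \emph{tiny} if it is $O(n^{-A})$ for every $A$.

\subsection{Clusters}\label{sub:cluster}
A \emph{cluster} is an excursion $v$ which contains no word $a^m$ with $a\in\Gc$. A \emph{tile} $T$ is one of the following:
\begin{itemize}
\item a single block $a\in\Gc$, which goes from $a$ to $a$ and has $E(T)=0$;
\item a word $va'^m$, where $v$ is a cluster from $a$ to $a'$; it goes from $a$ to $a'$ and has $E(T)=E(v)$.
\end{itemize}
Let $x\in\Ac^n$ be such that $x^\infty$ contains some $a^m$ with $a\in\Gc$. Cut $x^\infty$ after each block at which $m$ equal short blocks end. This decomposes $x$ into a closed chain of tiles, and each closed chain placed on $\Z/n\Z$ is obtained exactly once. Let $\widetilde E(x)$ be the sum of the $E(T)$. Let $\widetilde\mu_n=\sum_x\delta_{\widetilde E(x)}$, the sum being over these words, and let $\widetilde Z_n$ be its Laplace transform.

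By \eqref{eq:holder}, $|\widetilde E(x)-E(x)|\leqslant\varepsilon_n:=Cn\theta^m$, which is tiny. The words which cannot be tiled have $\nu\geqslant n/m$, hence $E\geqslant cn/m$. So for fixed $\delta>0$ and large $n$,
\begin{equation}\label{eq:sandwich}
\widetilde\mu_n([0,u-\varepsilon_n])\leqslant\mu_n([0,u])\leqslant\widetilde\mu_n([0,u+\varepsilon_n]),\qquad u\leqslant n^{1-\delta}.
\end{equation}

Define a matrix indexed by $\Gc$ by
$$
A(z,w)_{aa'}=\sum_{T\text{ from }a\text{ to }a'}w^{|T|}\e^{-zE(T)}.
$$
It is symmetric, by time reversal. Counting closed chains with a marked tile gives
\begin{equation}\label{eq:gen}
\sum_{k\geqslant1}\widetilde Z_k(z)w^k=-w\,\partial_w\log\det(1-A(z,w)),
\end{equation}
where $m$ is kept fixed in the sum.

There are at most $(Cm)^j$ clusters with $\nu=j$, and each has $|v|\leqslant jm$. By Lemma \ref{lem:nu}, for $|\Re z-s|\leqslant1$, $|w|\leqslant1+2/m$ and any fixed $e>0$,
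\begin{equation}\label{eq:tail}
\sum_{E(T)\geqslant e}|w^{|T|}\e^{-zE(T)}|\leqslant\sum_{j\geqslant1}(Cm)^j\e^{-(s-1)\max(e,cj)}\leqslant m^C\e^{-se}.
\end{equation}
Taking $e=e_2$, we obtain $\|A(z,w)-w\|\leqslant C\e^{-se_1}$, and more precisely
\begin{equation}\label{eq:A}
A(z,w)=w+\e^{-ze_1}\bigl(\K+O(m|w-1|+m^C\e^{-s(e_2-e_1)})\bigr).
\end{equation}

\begin{lemm}\label{lem:roots}
For $|\Re z-s|\leqslant1$, the function $\det(1-A(z,\cdot))$ has exactly $\sharp\Gc$ zeros $w_i(z)$ in $\{|w|\leqslant1+1/m\}$. If $\kappa_1=\kappa\geqslant\kappa_2\geqslant\cdots$ are the eigenvalues of $\K$, then uniformly in $z$,
$$
w_i(z)=1-\e^{-ze_1}(\kappa_i+o(1)),\qquad\widetilde Z_n(z)=\sum_iw_i(z)^{-n}+\text{tiny}.
$$
\end{lemm}

\begin{proof}
On the circle $|w|=1+1/m$ we have $|1-w|\geqslant1/m\gg\|A-w\|$. The number of zeros follows by homotopy, and each zero has $|w-1|\leqslant C\e^{-se_1}$. Put $w=1-\e^{-ze_1}\lambda$. By \eqref{eq:A} the equation becomes $\det(\lambda-\K+o(1))=0$, and Rouch\'e's theorem locates the zeros. On the same circle $\|(1-A)^{-1}\|\leqslant2m$, and $\|\partial_wA\|\leqslant C$ by Cauchy's inequality. The residue theorem applied to \eqref{eq:gen} gives the last formula, with remainder $O(m(1+1/m)^{-n})$.
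\end{proof}

For $w>0$, the matrix $A(s,w)$ is symmetric with nonnegative entries, and its norm increases with $w$. This norm equals $1$ at a unique $w_0=w_0(s)$. By \eqref{eq:A}, $w_0=1-\e^{-se_1}(\kappa+o(1))$. The number $w_0$ is one of the $w_i(s)$, and it is the radius of convergence of \eqref{eq:gen} at $z=s$. Set $\widetilde P(s)=-\log w_0(s)$. Then
\begin{equation}\label{eq:PP}
|P(s)-\widetilde P(s)|\leqslant Cs\theta^m.
\end{equation}
Indeed $|\widetilde E-E|\leqslant Ck\theta^m$ for the tiled words of $k$ blocks. Any other word can be tiled after appending $a^m$, which changes its excess by $O(1)$. Letting $k\to\infty$ with $m$ fixed gives \eqref{eq:PP}.

\subsection{Nonzero frequencies}
The next lemma is the key to the exponent $1/2$. It holds for every table. We write $|\cdot|_{2\pi}$ for the distance to $2\pi\Z$.

\begin{lemm}\label{lem:res}
Fix $b_0,L>0$. If $V\to\infty$, then
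\begin{equation}\label{eq:res}
\int_{b_0\leqslant|b|\leqslant Ls}|\widetilde Z_n(s+ib)|\,\dd b=o\bigl(U^{-1/2}w_0^{-n}\bigr).
\end{equation}
\end{lemm}

\begin{proof}
Let $w=w_0\e^{X+iY}$ be one of the zeros $w_i(s+ib)$, with $|X|,|Y|\leqslant C\e^{-se_1}$. By Lemma \ref{lem:roots}, it suffices to bound $\e^{-nX}$.

\emph{Step 1: a general inequality.} Let $\xi$ be a unit vector with $A(s+ib,w)\xi=\xi$, and let $|\xi|$ be the vector of its moduli. For a tile $T$ from $a$ to $a'$ put
$$
p_T=|\xi_a\xi_{a'}|w_0^{|T|}\e^{-sE(T)},\qquad\phi_T=Y|T|-bE(T)+\arg\xi_{a'}-\arg\xi_a.
$$
Then $\sum p_T\leqslant\|A(s,w_0)\|=1$, while $\sum p_T\e^{X|T|}\cos\phi_T=1$. Hence $X\geqslant0$, and
$$
\sum_Tp_T(1-\cos\phi_T)\leqslant\sum_Tp_T\e^{X|T|}-1\leqslant\|A(s,|w|)-A(s,w_0)\|\leqslant CX.
$$
The one-block tiles give $Y^2\leqslant CX$. The other tiles with $|T|\leqslant3m$ then satisfy $\sum p_TY^2|T|^2\leqslant Cm^2\e^{-se_1}X\leqslant X$, and they have $w_0^{|T|}\geqslant1/2$. We conclude that
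\begin{equation}\label{eq:key}
\sum_{|v|\leqslant2m}|\xi_a\xi_{a'}|\,\e^{-sE(v)}\,\bigl|bE(v)+\arg\xi_a-\arg\xi_{a'}\bigr|_{2\pi}^2\leqslant CX,
\end{equation}
where $v$ runs over clusters and $a,a'$ are its ends.

\emph{Step 2: the choice of clusters.} If $X\geqslant\kappa\e^{-se_1}/4$, then $\e^{-nX}\leqslant\e^{-cU}$. This is tiny, since $U=\sqrt{nV}$. Otherwise, the inequality
$$
1\leqslant\langle A(s,|w|)|\xi|,|\xi|\rangle=|w|+\e^{-se_1}\bigl(\langle\K|\xi|,|\xi|\rangle+o(1)\bigr)
$$
gives $\langle\K|\xi|,|\xi|\rangle\geqslant1/2$. So there is an excursion $v$ of excess $e_1$, from $a$ to $a'$, with $|\xi_a|,|\xi_{a'}|\geqslant c$.

Write $b=b_k+b'$ with $b_k=\pi k/e_1$, $k\in\Z$ and $|b'|\leqslant\pi/(2e_1)$. Adding the phases of $v$ and $\bar v$ in \eqref{eq:key} removes the arguments of $\xi$, and gives $\e^{-se_1}b'^2\leqslant CX$.

Now consider the clusters $va'^g\bar v$ with $1\leqslant g<m$. They go from $a$ to $a$, so the arguments of $\xi$ cancel in \eqref{eq:key}. Their excess is $2e_1-\Delta_g$, and
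$$
|b_k\Delta_g|_{2\pi}\leqslant|b(2e_1-\Delta_g)|_{2\pi}+2e_1|b'|.
$$
Their weights $\e^{-s(2e_1-\Delta_g)}$ have sum at most $C\e^{-se_1}$. Therefore
\begin{equation}\label{eq:X}
nX\geqslant c\bigl(Ub'^2+V\Psi_v(b_k)\bigr),\qquad\Psi_v(b)=\sum_{1\leqslant g<m}\e^{s\Delta_g}|b\Delta_g|_{2\pi}^2.
\end{equation}

\emph{Step 3: the sum over $k$.} The interval $k=0$ contributes a tiny amount, since there $|b'|\geqslant b_0$. There are finitely many choices for $v$. After integrating in $b'$, it remains to show for each of them that
\begin{equation}\label{eq:sumk}
\sum_{0<|b_k|\leqslant2Ls}\e^{-cV\Psi_v(b_k)}\to0.
\end{equation}
For $\pi/e_1\leqslant|b|\leqslant4Ls$, the index $g$ in \eqref{eq:scale} is less than $m$. Since $\Delta_g$ is \emph{positive}, this single term gives
$$
\Psi_v(b)\geqslant c\,\e^{cs/|b|}\geqslant c(1+s/|b|).
$$
Moreover $\sqrt{\Psi_v}$ is even and subadditive. If $j\geqslant1$ and two distinct frequencies in \eqref{eq:sumk} satisfy $\Psi_v\leqslant j$, their difference satisfies $\Psi_v\leqslant4j$, so it has modulus at least $cs/j$. Hence at most $Cj$ of these frequencies have $\Psi_v\leqslant j$. As all of them have $\Psi_v\geqslant c$, the sum in \eqref{eq:sumk} is at most $\sum_{j\geqslant1}Cj\e^{-cVj}$, which tends to $0$.
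\end{proof}

\subsection{Small frequencies}

\begin{prop}\label{prop:small}
Assume that the table is simple, and let $u\to\infty$ with $u\leqslant n^{1-\delta}$ for a fixed $\delta>0$. Then the saddle point $s$ and $\sigma^2=nP''(s)$ satisfy
\begin{equation}\label{eq:saddle}
\kappa e_1n\e^{-se_1}\sim u,\qquad\sigma^2\sim e_1u.
\end{equation}
Put $\Phi(y)=\e^{-nP(s)}\widetilde Z_n(s+iy/\sigma)\e^{iyu/\sigma}$. There is $b_0>0$ such that
$$
\int_{|y|\leqslant b_0\sigma}|\Phi(y)-\e^{-y^2/2}|\,\dd y\to0.
$$
\end{prop}

\begin{proof}
Define $s^0\asymp\log n$ by $\kappa e_1n\e^{-s^0e_1}=u$, and apply Lemma \ref{lem:roots} around $s^0$. As $\kappa$ is simple, the zero $w_1(z)$ is holomorphic in $z$, and it equals $w_0$ on the real axis. So $\widetilde P=-\log w_1$ is holomorphic. By Cauchy's inequalities, for $|\Re z-s^0|\leqslant1/2$ and $0\leqslant j\leqslant3$,
\begin{equation}\label{eq:Ptilde}
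\widetilde P^{(j)}(z)=(-e_1)^j\kappa\,\e^{-ze_1}(1+o(1)).
\end{equation}
On the real interval $|z-s^0|\leqslant1/2$, the function $P-\widetilde P$ is tiny by \eqref{eq:PP}. Its third derivative is $O(n^C)$ by Proposition \ref{prop:away}(i). Taylor's formula with step $n^{-A}$, for arbitrary $A$, shows that its first two derivatives are tiny for $|z-s^0|\leqslant1/4$. Together with \eqref{eq:Ptilde}, this gives $s-s^0\to0$ and \eqref{eq:saddle}.

For $|b|\leqslant b_0\leqslant1/e_1$ and $i\geqslant2$, Lemma \ref{lem:roots} gives $|w_1/w_i|(s+ib)\leqslant1-c\,\e^{-se_1}$. Hence
$$
\widetilde Z_n(s+ib)=\e^{n\widetilde P(s+ib)}\bigl(1+O(\e^{-cU})\bigr)+\text{tiny}.
$$
By \eqref{eq:Ptilde}, with $b=y/\sigma$,
$$
n\widetilde P(s+ib)-nP(s)+ibu=-y^2/2+O(|y|^3/\sigma)+\text{tiny}.
$$
If $b_0$ is small, the real part is at most $1-y^2/4$. We conclude by dominated convergence.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

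\subsection{Proof of Theorem \ref{thm:main}}
(a) If $u\geqslant t^{1-\delta}$, then $-P'(s)=u/n\geqslant\ell t^{-\delta}$. By \eqref{eq:Pprime}, $s\leqslant C\delta\log t+C$. For $\delta$ small, Proposition \ref{prop:bulk} applies.

(b) By (a) we may assume that $u\leqslant t^{1-\delta}$. Then $t\sim n\ell$ and $u\leqslant n^{1-\delta/2}$. By \eqref{eq:saddle} we have $s\asymp\log n$, $U\asymp\sigma^2$ and $V\asymp u^2/n\to\infty$. By \eqref{eq:PP}, $w_0^{-n}\sim\e^{nP(s)}$. So Proposition \ref{prop:small} and Lemma \ref{lem:res} prove \eqref{eq:hyp} for $\widetilde\mu_n$. Lemma \ref{lem:tauber} with $u'=u\pm\varepsilon_n$, together with \eqref{eq:sandwich}, gives $\mu_n([0,u])\sim n\Nc(n,t)$. The error in \eqref{eq:prim} is negligible, because $H\geqslant su\gg\log n$.

(c) It suffices to prove that $\log(N/\Nc)=O(\log t)$ along any sequence with $u\to\infty$. Again we may assume that $u\leqslant t^{1-\delta}$. Then $\Nc(n,t)=n^{O(1)}\e^H$ by \eqref{eq:saddle}, and $\mu_n([0,u])\leqslant\e^{Cs}\e^H$ by \eqref{eq:ZP}.

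For the lower bound we use Selberg's minorant \cite{Va}. If $L$ is large, there is an integrable $F\leqslant\mathbf 1_{[1,L]}$ with $\int F>0$ and with $\widehat F$ supported in $[-b_0,b_0]$. By Fourier inversion and Proposition \ref{prop:small},
$$
\int F(u-E)\e^{-sE}\dd\widetilde\mu_n(E)\geqslant c\,\e^{nP(s)}/\sigma.
$$
Hence $\mu_n([0,u])\geqslant\widetilde\mu_n([u-L,u-1])\geqslant c\,\e^{H-sL}/\sigma\geqslant n^{-C}\e^H$. Since $H/\log n\to\infty$, \eqref{eq:prim} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
Put $c_0=\e^{G(h)-h\ell}$ and $\alpha=G'(h)-\ell$. By Proposition \ref{prop:pole}, $\varepsilon=s-h\sim n/t$ and $s\sqrt{P''(s)}\sim ht/n$. The saddle point minimizes $nP(s)+su$, so
\begin{align*}
H&=ht+n\log c_0+\min_\varepsilon\bigl(-n\log\varepsilon+\varepsilon(t+\alpha n)\bigr)+O(n^3/t^2)\\
&=ht+n\log(c_0t/n)+n+\alpha n^2/t+O(n^3/t^2).
\end{align*}
Inserting this in $\Nc(n,t)$ and using Theorem \ref{thm:main}(a) gives the result. \qed

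\subsection{Proof of Theorem \ref{thm:stair}}
Let $u=ke_1+y$. By \eqref{eq:sandwich}, we have to count the words with $\widetilde E\leqslant u\pm\varepsilon_n$. Such a word has $j\leqslant k$ clusters, because $y<e_1$. Consider the closed chains of clusters $(v_1,\dots,v_j)$, with a marked first term. If $j\geqslant1$ and $J=\sum(|v_i|+m)\leqslant n$, each chain contributes to the number of words the amount
$$
\frac nj\binom{n-J+j-1}{j-1}\leqslant\frac{n^j}{j!}.
$$
If $j=k$, all the clusters have excess $e_1$, because $y<e_2-e_1$. There are $\tr\K^k$ such chains, and $J\leqslant Ckm$. As $\beta<1/2$, they contribute
$$
\frac{n^k}{k!}\tr\K^k\,\bigl(1+O(k^2m/n)\bigr)=\frac{n^k}{k!}\bigl(\tr\K^k+o(\kappa^k)\bigr).
$$

The assumption on $\beta$ allows us to choose $\rho$ with $\rho(e_2-e_1)>\beta$ and $\beta+\rho(e_1+y)<1$. Put $s=\rho\log n$. By \eqref{eq:A},
$$
\|A(s,1)-1\|\leqslant\kappa\,\e^{-se_1}(1+o(1/k)).
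$$
So for $0\leqslant j<k$, the number of words with $j$ clusters and $\widetilde E\leqslant u+\varepsilon_n$ is at most
$$
C\frac{n^j}{j!}\e^{su}\|A(s,1)-1\|^j\leqslant C\frac{(\kappa n)^k}{k!}\Bigl(\frac{k\,\e^{s(e_1+y)}}n\Bigr)^{k-j}.
$$
The sum of these bounds is $o((\kappa n)^k/k!)$.

Finally, a non-primitive word with $k$ clusters of excess $e_1$ is a power of a word with $j$ such clusters, where $j<k$ divides $k$. There are at most $C\sum_{j<k}(\kappa n)^j/j!=o((\kappa n)^k/k!)$ of them. Dividing by $n$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
(a) Let $0<\beta<1-e_1/e_2$, and take $y>0$ so small that Theorem \ref{thm:stair} applies to both $y$ and $2y$. Let $k$ be the largest even integer below $n^\beta$, so that $\tr\K^k\geqslant\kappa^k$. For $t=n\ell+ke_1+y$ we get $N(n,t+y)\sim N(n,t)$. On the other hand $\partial H/\partial u=s\asymp\log n$, so \eqref{eq:saddle} gives $\Nc(n,t+y)/\Nc(n,t)\to\infty$. Thus \eqref{eq:main} fails for $u\asymp t^\beta$, and $\beta_*\geqslant1-e_1/e_2$.

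Now assume the additional hypotheses, and let $t^\beta\leqslant u\leqslant t^{1-\delta}$ with $\beta>1-e_1/e_2$. By \eqref{eq:saddle}, $U\geqslant n\e^{-se_2}\geqslant n^c$. Write $b=2\pi k/e_1+b'$ with $|b'|\leqslant\pi/e_1$. As $\sharp\Gc=1$, inequality \eqref{eq:key} for two clusters of excess $e_1$ and $e_2$ gives
$$
nX\geqslant c\bigl(Ub'^2+n\e^{-se_2}|2\pi ke_2/e_1|_{2\pi}^2\bigr).
$$
For $0<|k|\leqslant Cs$ we have $|2\pi ke_2/e_1|_{2\pi}\geqslant s^{-C}$, since $e_2/e_1$ is irrational and not Liouville. So $nX\geqslant n^c$ for $b_0\leqslant|b|\leqslant Ls$, and \eqref{eq:res} holds. The proof of Theorem \ref{thm:main}(b) then gives \eqref{eq:main}.

(b) Let $\mathbf i,\mathbf j\in\R^d$ be orthonormal. Take for $D_0,D_1,D_2$ the balls of small radius $\rho$ centred at $0$, $\mathbf i$ and $\frac54\mathbf j$. If $r>2$, add distant balls of the same radius, with no three centres aligned. Then $\Gc=\{01\}$ and $\ell=2-4\rho$. The block $02$ has $f\geqslant1/2$, and every other block outside $\Gc$ has $f\geqslant1$. So every excursion other than $02$ has excess at least $1$.

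The summation by parts leading to \eqref{eq:convex} shows that an excursion is no longer than any broken line with the same itinerary and the same asymptotic behaviour. Compare $02$ with the line which follows the shortest trajectory, except for one round trip from $\rho\mathbf i$ to the nearest point of $D_2$. This gives $E(02)\leqslant1/2+4\rho$. Hence $e_1\leqslant1/2+4\rho$ and $e_2\geqslant1$. By (a), $\beta_*\geqslant1/2-4\rho$.

(c) Let $D_0$ be the unit ball. Let $D_1,D_3$ be the balls of radius $\rho^2$ centred at $2\mathbf i$ and at $2\mathbf i+\rho(\mathbf i+\mathbf j)$. Let $D_2,D_4$ be their images under the reflection which exchanges $\mathbf i$ and $\mathbf j$. Seen from $2\mathbf i$, the ball $D_0$ lies within an angle $\pi/6$ of $-\mathbf i$, and the segment $[2\mathbf i,2\mathbf j]$ misses $D_0$. It follows that the non-eclipse condition holds for small $\rho$. Here $\Gc=\{01,02\}$, and a comparison as in (b) gives $e_1\leqslant E(03)=O(\rho)$.

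Let $e'$ be the infimum of the excess over the excursions from $01$ to $02$. Such an excursion passes from $D_1\cup D_3$ to $D_2\cup D_4$, either directly or through one bounce on $D_0$. This bounce is at distance at least $1/2$ from $\mathbf i$ or from $\mathbf j$. In both cases the excess is bounded below independently of $\rho$. Thus $e_1/e'\to0$ as $\rho\to0$.

By symmetry, $A(z,w)$ has equal diagonal entries $A_+$ and equal off-diagonal entries $A_-$, and $\K=\kappa\,\mathrm{Id}$. The two zeros $w_\pm(z)$ in Lemma \ref{lem:roots} solve $A_+\pm A_-=1$. Each is holomorphic in $z$, and $w_+=w_0$ on the real axis. So the first paragraph of the proof of Proposition \ref{prop:small} applies to $\widetilde P=-\log w_+$, and gives \eqref{eq:saddle}.

Take $u=t^\beta$ with $1/2<\beta<1-e_1/e'$. By \eqref{eq:tail}, $|A_-|\leqslant m^C\e^{-se'}=o(1/n)$. Since $\partial_wA_+=1+o(1)$, we get $w_+-w_-=o(1/n)$, and therefore
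$$
\widetilde Z_n(z)=(2+o(1))\e^{n\widetilde P(z)}+\text{tiny}.
$$
Lemma \ref{lem:res} holds for every table. So the proof of Theorem \ref{thm:main}(b) goes through with $M=2\e^{nP(s)}$, and gives $N(n,t)\sim2\Nc(n,t)$. Hence $\beta_*\geqslant1-e_1/e'$, which tends to $1$ as $\rho\to0$. \qed

\begin{thebibliography}{BDKL}
\bibitem[An]{An} N. Anantharaman, \emph{Counting geodesics which are optimal in homology}, Ergodic Theory Dynam. Systems 23 (2003).
\bibitem[BL]{BL} M. Babillot, F. Ledrappier, \emph{Lalley's theorem on periodic orbits of hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem[BDKL]{BDKL} P. B\'alint, J. De Simoi, V. Kaloshin, M. Leguil, \emph{Marked length spectrum, homoclinic orbits and the geometry of open dispersing billiards}, Comm. Math. Phys. 374 (2020).
\bibitem[Ca]{Ca} S. Cantrell, \emph{A local limit theorem for singularity visits on translation surfaces}, arXiv:2611.01060.
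\bibitem[Ch1]{Ch1} Y. Chaubet, \emph{Closed billiards trajectories with prescribed bounces}, arXiv:2108.11340.
\bibitem[Ch2]{Ch2} Y. Chaubet, \emph{Closed geodesics with prescribed intersection numbers}, arXiv:2103.16301.
\bibitem[De]{De} H. Delange, \emph{G\'en\'eralisation du th\'eor\`eme de Ikehara}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954).
\bibitem[Do]{Do} D. Dolgopyat, \emph{Prevalence of rapid mixing in hyperbolic flows}, Ergodic Theory Dynam. Systems 18 (1998).
\bibitem[GV]{GV} S. W. Graham, J. D. Vaaler, \emph{A class of extremal functions for the Fourier transform}, Trans. Amer. Math. Soc. 265 (1981).
\bibitem[Ha]{Ha} N. Haydn, \emph{Meromorphic extension of the zeta function for Axiom A flows}, Ergodic Theory Dynam. Systems 10 (1990).
\bibitem[HT]{HT} A. Hildebrand, G. Tenenbaum, \emph{On the number of prime factors of an integer}, Duke Math. J. 56 (1988).
\bibitem[Ik]{Ik} M. Ikawa, \emph{Decay of solutions of the wave equation in the exterior of several convex bodies}, Ann. Inst. Fourier 38 (1988).
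\bibitem[La]{La} S. P. Lalley, \emph{Distribution of periodic orbits of symbolic and Axiom A flows}, Adv. in Appl. Math. 8 (1987).
\bibitem[LM]{LM} R. Leplaideur, J. K. Mengue, \emph{On the selection of subaction and measure for perturbed potentials}, arXiv:2404.02182.
\bibitem[MU]{MU} R. D. Mauldin, M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.
\bibitem[Mo]{Mo} T. Morita, \emph{The symbolic representation of billiards without boundary condition}, Trans. Amer. Math. Soc. 325 (1991).
\bibitem[PP]{PP} W. Parry, M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).
\bibitem[PS]{PS} V. Petkov, L. Stoyanov, \emph{Geometry of the generalized geodesic flow and inverse spectral problems}, 2nd ed., Wiley, 2017.
\bibitem[Ru]{Ru} D. Ruelle, \emph{An extension of the theory of Fredholm determinants}, Publ. Math. IH\'ES 72 (1990).
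\bibitem[St]{St} L. Stoyanov, \emph{Exponential instability for a class of dispersing billiards}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem[Va]{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985).
\end{thebibliography}

\end{document}
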